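# Triangular quantum profiles with a graded mass: solvable orderings, monotone transmission and level bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 1D Schrödinger equation with a linearly graded mass is studied for the triangular barrier and well, keeping every mass-gradient term and allowing any von Roos ordering. We prove that, apart from finitely many energies, it reduces to Kummer's equation for exactly three classes of orderings. For these, the transmission probability and the quantization condition are given in closed form. We also prove that the transmission probability of every smooth convex ramp ending in an abrupt drop increases strictly with energy. For the BenDaniel–Duke Hamiltonian, the transmission of the triangular barrier is shown to be monotone if and only if the mass is constant. Under an explicit restriction on the grading, each level of the well is enclosed by elementary bounds with optimal constants.

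## 1. Introduction

Triangular barriers and wells are made by grading the composition of a semiconductor alloy, most often AlGaAs [1]. The band edge and the effective mass both depend almost linearly on the composition [2], so a linear potential comes with a linear mass. The kinetic operator then requires an ordering. The family of von Roos [3] contains the usual choices, including those of BenDaniel and Duke [4] and of Zhu and Kroemer [5]. Their effect on the spectra of layered structures has recently been compared for several profiles [6].

Arda [7] treated the linear mass in a triangular profile with the BenDaniel–Duke operator. After discarding the term containing the derivative of the mass, that work expressed the transmission probability through Airy and Kummer functions, reported a weak oscillation with energy, and gave a formula for the levels. The discarded term, however, has the same order in the mass gradient as the term that is kept.

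Exact results exist for related problems. A linearly graded two-band model is solvable in Kummer functions [8]. A change of variable also turns the present problem into one with constant mass and potential $C_1s^{2/3}+C_2s^{-2}$. This is known to be solvable in Hermite functions for three values of $C_2$, through the work of Stillinger [9], Exton [10] and Manukyan, Ishkhanyan and Ishkhanyan [11]. The mechanism is a reduction of the biconfluent Heun equation [12, 13]. These constructions do not exclude further cases. For tunnelling, general bounds on the value of the transmission probability are available [14], but they do not determine whether it oscillates.

We obtain three results which, to our knowledge, are new.

1. The three known solvable cases are the only ones. For every other ordering, a reduction to Kummer's equation by rational transformations can exist at only finitely many energies.
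2. A convex ramp followed by an abrupt drop has strictly increasing transmission at all energies, whatever its height and width. This includes the triangular barrier with constant mass. In the BenDaniel–Duke Hamiltonian, by contrast, any mass gradient produces infinitely many oscillations.
3. For the graded BenDaniel–Duke well, under a condition met by direct-gap AlGaAs, the Bohr–Sommerfeld phase of every level is in error by less than $\pi/4$.

For the first result we use the class of transformations, and the idea of determining them from local data, employed in [15]. For the second we use Milne's amplitude–phase form [16]. Monotonicity of the amplitude in space goes back to Hartman [17]; the new step turns it into monotonicity of the transmission in energy. The third result comes from comparing three Prüfer angles [18].

## 2. Analytical expressions

For real ordering parameters $\beta,\gamma$, the Hamiltonian is [3]

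$$\mathcal H=\frac14\left[m^\beta p\,m^{-1-\beta-\gamma}p\,m^\gamma+m^\gamma p\,m^{-1-\beta-\gamma}p\,m^\beta\right]+V. \tag{1}$$

We take

$$m(x)=\begin{cases}M_0,&x<0,\\ M_0-M_1x,&0\le x\le a,\\ M_a=M_0-M_1a,&x>a,\end{cases}\qquad V(x)=\begin{cases}\pm V_0-\alpha x,&0<x<a,\\0,&\text{otherwise},\end{cases} \tag{2}$$

with $M_0,M_a,\alpha>0$ and $V_0\ge0$. The upper sign gives the barrier and the lower sign the well. In [7] the linear mass extends over the whole line, where it changes sign. Here it is held constant outside the layer, so that both sides carry travelling waves.

With $H=2/\hbar^2$, the Schrödinger equation reads

$$\phi''-\frac{m'}m\phi'+\left[\frac{\beta+\gamma}2\frac{m''}m-(\beta+\gamma+\beta\gamma)\frac{m'^2}{m^2}+Hm(E-V)\right]\phi=0. \tag{3}$$

The term $m''$ consists of delta functions at $x=0$ and $x=a$. Integration across them shows that the continuous quantities are

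$$\phi\qquad\text{and}\qquad\chi=\frac1m\left(\phi'+\frac{\beta+\gamma}2\frac{m'}m\phi\right). \tag{4}$$

The current is proportional to $\operatorname{Im}(\bar\phi\chi)$. Inside the layer, the ordering enters Eq. (3) only through

$$\mu=2\sqrt{(1+\beta)(1+\gamma)},\qquad\operatorname{Re}\mu\ge0. \tag{5}$$

The BenDaniel–Duke ordering $\beta=\gamma=0$ has $\mu=2$. The Zhu–Kroemer ordering $\beta=\gamma=-\frac12$ has $\mu=1$.

### 2.1. Wave functions

Let $M_1\neq0$. The linear expressions for $m$ and $V-E$ vanish at $x_m=M_0/M_1$ and $x_E=(\pm V_0-E)/\alpha$, respectively. Choose $\ell$, complex if necessary, with $\ell^{-4}=HM_1\alpha$, and put

$$t=\frac{x-x_m}\ell,\qquad b=\frac{x_m-x_E}{2\ell},\qquad\phi=\sqrt m\,u.$$

The parameter $b$ is a non-constant affine function of $E$. In the layer, Eq. (3) becomes

$$u_{tt}=\left[\frac{\mu^2-1}{4t^2}+t^2+2bt\right]u. \tag{6}$$

Dropping the first-derivative term of the BenDaniel–Duke equation, as in [7], gives Eq. (6) with $\mu=1$. The truncated equation is therefore exact for $\phi/\sqrt m$ in a different ordering.

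With $v=t^{(\mu-1)/2}u$, so that $\phi\propto m^{1-\mu/2}v$, Eq. (6) is equivalent to

$$v_t=t^{\mu-1}\tilde v,\qquad\tilde v_t=t^{2-\mu}(t+2b)v. \tag{7}$$

Let $w$ solve Weber's equation $w_{tt}=(t^2+2bt+j)w$. In terms of $y=t+b$, two independent solutions are

$$w_1=e^{-y^2/2}\,{}_1F_1\!\left(\tfrac{1+j-b^2}4;\tfrac12;y^2\right),\qquad w_2=y\,e^{-y^2/2}\,{}_1F_1\!\left(\tfrac{3+j-b^2}4;\tfrac32;y^2\right). \tag{8}$$

One differentiation verifies that the following pairs solve Eq. (7):

$$\begin{aligned}
&\mu=1,\ j=0:&&v=w,&&\tilde v=w_t,\\
&\mu=2,\ j=1:&&v=w_t-tw,&&\tilde v=(t+2b)w-w_t,\\
&\mu=5,\ j=0:&&v=(t-b)w_t+(b^2t^2-1)w,&&\tilde v=t^{-2}\left[b^2w_t+(t+b)w\right].
\end{aligned} \tag{9}$$

The maps $(w,w_t)\mapsto(v,\tilde v)$ have determinants $1$, $-2b$ and $b^4-1$. They therefore give the general solution at all but finitely many energies. These solutions correspond to those of [9–11].

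We now show that there is no fourth case. Call Eq. (6) *Kummer-reducible* at the energy $E$ if its general solution has the form

$$u=e^{\int r_0\,dt}\left[r_1F(f)+r_2F'(f)\right]. \tag{10}$$

Here $F$ is the general solution of some Kummer equation, and $r_0,r_1,r_2,f$ are rational functions of $t$, with $f$ non-constant. These functions and the Kummer parameters may depend on $E$ in any way.

Suppose that Eq. (10) holds. After changing the $r_i$, we may replace $F$ by the general solution $W$ of the corresponding Whittaker equation. Fundamental matrices of the two equations are then related by

$$\mathsf U(t)=\mathsf G(t)\,\mathsf W(f(t)),\qquad\mathsf G=e^{\int r_0\,dt}\,\mathsf R(t), \tag{11}$$

where $\mathsf R$ is a rational matrix. Both Wronskians are non-zero constants, so $\mathsf G$ is a constant multiple of $\mathsf R/\sqrt{\det\mathsf R}$. Hence $\mathsf G$ and $\mathsf G^{-1}$ have at most power growth at every point, including infinity. Continuation around a loop changes $\mathsf G$ at most by a sign.

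We first determine $f$. The standard expansions at an irregular singular point [19] give

$$\ln\|\mathsf W(z)\|=\tfrac12|\operatorname{Re}z|+O(\ln|z|),\qquad\ln\|\mathsf U(t)\|=\tfrac12|\operatorname{Re}(t^2+2bt)|+O(\ln|t|) \tag{12}$$

at infinity, in all but finitely many directions. A finite pole of $f$ would make $\mathsf U$ grow faster than any power near that point. This is impossible, because the only finite singularity of Eq. (6) is regular. Thus $f$ is a polynomial.

By Eqs. (11) and (12), for one choice of sign the real part of $f\mp(t^2+2bt)$ is $O(\ln|t|)$ along an open set of rays. A polynomial with this property is constant, so

$$f=\pm\,t(t+2b)+f(0). \tag{13}$$

Next let $b\ne0$, and consider the monodromy of $\mathsf U$ around $t=0$. If $f(0)\neq0$, then $\mathsf W(f)$ is single-valued near $t=0$, and the monodromy is $\pm I$. If $f(0)=0$, then $f$ also has a simple zero at $t=-2b$, which is an ordinary point of Eq. (6). A small loop around that point shows that $\mathsf W$ has monodromy $\pm I$ around $z=0$. The monodromy of $\mathsf U$ around $t=0$ is then again $\pm I$.

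The exponents at $t=0$ are $(1\pm\mu)/2$. It follows that $\mu$ is a positive integer and that no solution contains a logarithm. There is thus a solution $t^{(1-\mu)/2}\sum_{n\ge0}c_nt^n$ with $c_0=1$. Its coefficients obey

$$n(n-\mu)c_n=2b\,c_{n-3}+c_{n-4}, \tag{14}$$

where $c_n=0$ for $n<0$. At $n=\mu$ the right side must vanish. Iterating Eq. (14), this condition becomes

$$P_\mu(b):=\sum_{\text{paths}}(2b)^{\nu}\prod_n\frac1{n(n-\mu)}=0. \tag{15}$$

The sum runs over all paths from $0$ to $\mu$ with steps $3$ and $4$. Here $\nu$ counts the steps of length $3$, and the product runs over the intermediate points of the path.

Every factor in the product is negative, and paths with the same $\nu$ have the same number of intermediate points. No cancellation can therefore occur within a power of $b$. Consequently $P_\mu$ vanishes identically only if there is no path at all. The positive integers that are not sums of threes and fours are $1$, $2$ and $5$. For every other positive integer, $P_\mu$ is a non-zero polynomial of degree at most $\mu/3$. We have proved the following.

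**Result 1.** *Let $M_1\ne0$. If*

$$(1+\beta)(1+\gamma)\in\left\{\tfrac14,\ 1,\ \tfrac{25}4\right\},$$

*the Schrödinger equation in the layer is Kummer-reducible at all but finitely many energies. For every other ordering it is Kummer-reducible at only finitely many energies. At such an energy either $b=0$, or $\mu$ is a positive integer and $P_\mu(b)=0$.*

### 2.2. Transmission probability

For the triangular barrier we take the upper sign in Eq. (2), with $V_0=\alpha a$. Given two independent solutions in the layer, define

$$\mathsf S=\begin{pmatrix}\phi_1&\phi_2\\ \chi_1&\chi_2\end{pmatrix}_{x=a}\begin{pmatrix}\phi_1&\phi_2\\ \chi_1&\chi_2\end{pmatrix}^{-1}_{x=0},\qquad Y_0=\sqrt{\frac{H|E|}{M_0}},\qquad Y_a=\sqrt{\frac{H|E|}{M_a}}. \tag{16}$$

The matrix $\mathsf S$ does not depend on the chosen solutions. It is real, has unit determinant and is continuous in $E$. For $\mu=1,2,5$ it is given explicitly by Eqs. (4), (8) and (9), with a limit taken where Eq. (9) degenerates.

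For $E>0$, the reflection and transmission amplitudes $r$ and $\tau$ satisfy

$$\begin{pmatrix}1+r\\ iY_0(1-r)\end{pmatrix}=\tau\,\mathsf S^{-1}\begin{pmatrix}1\\ iY_a\end{pmatrix}.$$

Eliminating $r$ and using $T=|\tau|^2Y_a/Y_0$ gives the exact expression

$$T=\frac{4Y_0Y_a}{(Y_aS_{11}+Y_0S_{22})^2+(Y_0Y_aS_{12}-S_{21})^2}. \tag{17}$$

To decide whether $T$ oscillates, we pass to the variables

$$s=\int_0^x\sqrt{Hm}\,dx',\qquad L=s(a),\qquad\phi=m^{1/4}\psi.$$

This multiplies the current by a constant and so preserves $T$. With a dot denoting $d/ds$, Eq. (3) becomes

$$-\ddot\psi+U\psi=E\psi. \tag{18}$$

The potential $U$ vanishes outside $[0,L]$. On that interval,

$$U=V+\frac{4\mu^2-9}{16}\frac{M_1^2}{Hm^3}+d_0\,\delta(s)+d_1\,\delta(s-L), \tag{19}$$

where the matching conditions (4) give

$$d_0=\frac{(1+2\beta+2\gamma)M_1}{4\sqrt{HM_0^3}},\qquad d_1=-\frac{(1+2\beta+2\gamma)M_1}{4\sqrt{HM_a^3}}. \tag{20}$$

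For $M_1\neq0$, the second term of Eq. (19) equals $(4\mu^2-9)/[36(s-s_0)^2]$ for a suitable $s_0$. At $\mu=1,2,5$ its strengths are $-\frac5{36},\frac7{36},\frac{91}{36}$, which are those of [9], [10] and [11].

*Convex ramps.* We first study Eq. (18) for a general class of barriers, oriented so that the abrupt side is on the right. Let $U=0$ for $s\le0$, and let $U$ equal a constant $U_1\le0$ for $s>L$. On $[0,L]$ assume

$$U\in C^2[0,L],\qquad U(0)=0,\qquad\dot U\ge0,\qquad\ddot U\ge0,\qquad U(L)>0. \tag{21}$$

Put $k=\sqrt E>0$, and let $\psi$ be the solution equal to $e^{iks}$ for $s\le0$. It carries a non-zero current and so never vanishes. Write

$$\psi=\sqrt\rho\,e^{i\omega},\qquad\rho\,\dot\omega=k.$$

Any product of two solutions of Eq. (18) is annihilated by

$$\mathcal L=\frac{d^3}{ds^3}+4(E-U)\frac d{ds}-2\dot U. \tag{22}$$

In particular $\mathcal L\rho=0$, and the initial values $(\rho,\dot\rho,\ddot\rho)=(1,0,0)$ at $s=0$ do not depend on $E$. The function

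$$K(s,s')=\frac1{2E}\left(\operatorname{Im}\big[\psi(s)\overline{\psi(s')}\big]\right)^2=\frac{\rho(s)\rho(s')}{2E}\sin^2\Delta,\qquad\Delta=\omega(s)-\omega(s'), \tag{23}$$

is also annihilated by $\mathcal L$, and has initial values $(0,0,1)$ at $s=s'$. It is therefore the kernel for variation of constants, and it is non-negative.

Differentiating $\mathcal L\rho=0$ in $s$ gives $\mathcal L\dot\rho=4\dot U\dot\rho+2\ddot U\rho$. The initial values of $\dot\rho$ are $(0,0,2\dot U(0))$. Hence

$$\dot\rho(s)=2\dot U(0)K(s,0)+\int_0^sK(s,s')\left[2\ddot U\rho+4\dot U\dot\rho\right](s')\,ds'. \tag{24}$$

Since $\rho>0$, this is a Volterra equation for $\dot\rho$ with non-negative kernel and source. Its Neumann series shows that $\dot\rho\ge0$ on $[0,L]$. Moreover, $\dot\rho$ is not identically zero, for otherwise $\mathcal L\rho=0$ would force $\dot U\equiv0$.

Thus $d(\rho^2)$ is a non-zero positive measure. Define

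$$(I_1,I_2,I_3)=\int_0^s\left(\sin^2\Delta,\ \cos^2\Delta,\ \sin\Delta\cos\Delta\right)d\big(\rho(s')^2\big). \tag{25}$$

These integrals satisfy

$$I_1+I_2=\rho^2-1,\qquad I_3^2\le I_1I_2,\qquad\dot I_1=\frac{2k}\rho I_3, \tag{26}$$

where the middle relation is the Cauchy–Schwarz inequality. Since $\omega$ is strictly increasing, $I_1(L)>0$.

Now let $D=-E\,\partial/\partial E$. Differentiating $\mathcal L\rho=0$ in $E$ gives $\mathcal L(D\rho)=4E\dot\rho$, with zero initial values. By Eq. (23), $D\rho=\rho I_1$. Differentiating this in $s$ and setting $B=\dot\rho/(2k)$, we obtain

$$D\rho=\rho I_1,\qquad DB=\left(I_1+\tfrac12\right)B+I_3. \tag{27}$$

For $s>L$ we have $\psi=C_+e^{i\lambda ks}+C_-e^{-i\lambda ks}$, where $\lambda=\sqrt{1-U_1/E}\ge1$. The solution $\bar\psi$ describes incidence from the right with unit transmitted amplitude, and $T$ is the same for both directions. Hence $\lambda|C_+|^2=1/T$ and $\lambda|C_-|^2=1/T-1$. At $s=L$,

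$$\lambda^2k^2\rho+|\dot\psi|^2=2\lambda^2k^2\left(|C_+|^2+|C_-|^2\right),\qquad|\dot\psi|^2=\frac{k^2(1+B^2)}\rho.$$

With all quantities evaluated at $s=L$, this gives

$$\frac4T-2=\lambda\rho+\frac{1+B^2}{\lambda\rho}. \tag{28}$$

Put $\epsilon=D\ln\lambda=\frac12(1-\lambda^{-2})\ge0$. Applying $D$ to Eq. (28) and using Eq. (27) yields the identity

$$\frac{4E\lambda\rho}{T^2}\frac{dT}{dE}=(I_1+\epsilon)(\lambda^2\rho^2-1)+(1-\epsilon+I_1)B^2+2BI_3. \tag{29}$$

Only the last term can be negative. By Eq. (26), the first term is at least

$$\lambda^2I_1(\rho^2-1)=\lambda^2I_1(I_1+I_2)\ge\lambda^2(I_1^2+I_3^2).$$

Also $1-\epsilon\ge\lambda^{-2}$. Therefore

$$\frac{4E\lambda\rho}{T^2}\frac{dT}{dE}\ \ge\ \lambda^2I_1^2+\left(\lambda I_3+\frac B\lambda\right)^2>0. \tag{30}$$

**Result 2a.** *For every barrier satisfying (21), with $U_1\le0$, one has $dT/dE>0$ for all $E>0$. In particular, such a barrier has no transmission resonance and is never perfectly transparent.*

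The result holds both below and above the top of the barrier. Besides the triangle, it covers the parabolic depletion barrier $U\propto s^2$. Convexity cannot simply be omitted, because increasing ramps can approximate a rectangular barrier, whose transmission oscillates.

For $M_1=0$, the mirror image of the potential (19) satisfies (21). The same holds for $M_1<0$ in the ordering $\beta=\gamma=-\frac14$ of [20]. In that ordering $U=V$ and $\ddot U=-\alpha M_1/(2Hm^2)>0$.

*Oscillations caused by the mass gradient.* We return to the potential (19), which is a finite measure on $[0,L]$. Write the solution equal to $e^{iks}$ for $s>L$ as $e^{iks}h(s)$. Variation of constants gives

$$h(s)=1+\int_{s'\ge s}\frac{e^{2ik(s'-s)}-1}{2ik}\,h(s')U(s')\,ds'. \tag{31}$$

Reading off the reflected wave for $s<0$, we find

$$\frac1T-1=\frac{|J|^2}{4k^2},\qquad J=\int e^{2iks}h(s)U(s)\,ds. \tag{32}$$

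The kernel in Eq. (31) and its $k$-derivative are $O(1/k)$, uniformly on $[0,L]^2$. So are $h-1$ and $\partial_kh$. One integration by parts shows that the Fourier transform of the smooth part of $U$, and its derivative, are also $O(1/k)$. Thus

$$J=d_0+d_1e^{2ikL}+O(1/k),$$

and the derivative of the remainder is again $O(1/k)$. It follows that

$$\frac1T-1=\frac{(1+2\beta+2\gamma)^2M_1^2}{64HE}\left[\frac1{M_0^3}+\frac1{M_a^3}-\frac{2\cos(2L\sqrt E)}{(M_0M_a)^{3/2}}\right]+O(E^{-3/2}), \tag{33}$$

$$\frac d{dk}\frac1T=-\frac{Ld_0d_1}{k^2}\sin2kL+O(k^{-3}). \tag{34}$$

Here $L=2\sqrt H\,(M_0^{3/2}-M_a^{3/2})/(3M_1)$ for $M_1\ne0$. If $d_0d_1\neq0$, the derivative (34) changes sign infinitely often. Together with Result 2a, this gives the following.

**Result 2b.** *Let $\beta+\gamma\ne-\frac12$, as in the BenDaniel–Duke and Zhu–Kroemer orderings. The transmission probability of the triangular barrier is monotone on $E>0$ if and only if $M_1=0$. For $M_1\ne0$ it has infinitely many maxima and minima, with asymptotic amplitude and period given by Eq. (33).*

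### 2.3. Bound states

For the well we take the lower sign in Eq. (2) and denote the depth by $V_d=V_0+\alpha a$. For $E<0$, decay on both sides requires $\chi=Y_0\phi$ at $x=0$ and $\chi=-Y_a\phi$ at $x=a$. The exact quantization condition is therefore

$$S_{21}+Y_0S_{22}+Y_aS_{11}+Y_0Y_aS_{12}=0. \tag{35}$$

It is in closed form for the three classes of Result 1. Unlike the level formula of [7], which comes from terminating a Kummer series, it depends on the width $a$.

We now locate the roots of Eq. (35) without special functions. Take $\beta=\gamma=0$, so that all levels lie in $(-V_d,0)$, and assume

$$\alpha M_0+M_1V_0>0,\qquad7M_1V_d<5\alpha M_a. \tag{36}$$

For $-V_d<E<0$, the classically allowed region is $x_*<x<a$, where $x_*=\max(0,x_E)$. In this region define

$$q=H(E-V),\qquad\kappa=\sqrt{mq},\qquad Y=\frac\kappa m,\qquad\xi=\int_{x_*}^x\kappa\,dx',\qquad g=\frac12\frac{d\ln Y}{d\xi}.$$

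Let $\Phi(E)=\xi(a)$. This integral is elementary. For $M_1>0$, for example,

$$\Phi(E)=\frac12\left[y\sqrt{b^2-y^2}+b^2\arcsin\frac yb\right]_{x=x_*}^{x=a}. \tag{37}$$

Put $A_1=mq'$ and $A_2=m'q$. Because $m$ and $q$ are linear, $A_1-A_2$ is independent of $x$. Also $(\kappa^2)'=A_1+A_2$. Hence $g=(A_1-A_2)/(4\kappa^3)$, and

$$g^2+g_\xi=-\frac{(A_1-A_2)(5A_1+7A_2)}{16\kappa^6},\qquad g^2-g_\xi=\frac{(A_1-A_2)(7A_1+5A_2)}{16\kappa^6}. \tag{38}$$

All the factors here are positive. First,

$$A_1-A_2=H[\alpha m+M_1(E-V)]=H[\alpha M_0+M_1(E+V_0)].$$

The middle expression is positive for $M_1\ge0$, and the last is positive for $M_1<0$ by (36). Next,

$$5A_1+7A_2=H[5\alpha m-7M_1(E-V)].$$

This is plainly positive for $M_1\le0$. For $M_1>0$ it is at least $H[5\alpha M_a-7M_1V_d]>0$. Finally, $7A_1+5A_2=\frac57(5A_1+7A_2)+\frac{24}7A_1>0$. We conclude that

$$g>0,\qquad g^2+g_\xi<0<g^2-g_\xi. \tag{39}$$

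Let $\phi$ be the solution that is positive and decaying as $x\to-\infty$. The equations $\phi'=m\chi$ and $\chi'=H(V-E)\phi$ show that $\phi$ and $\chi$ remain positive up to and including $x_*$.

In the allowed region, $X_1=Y^{1/2}\phi$ and $X_2=Y^{-1/2}\chi$ satisfy

$$\frac{dX_1}{d\xi}=X_2+gX_1,\qquad\frac{dX_2}{d\xi}=-X_1-gX_2. \tag{40}$$

Introduce the continuous angles

$$\theta=\arg(X_2+iX_1),\qquad\theta_1=\arg(X_2+gX_1+iX_1),\qquad\theta_2=\arg\big(X_2+i(X_1+gX_2)\big),$$

chosen in $(0,\pi/2)$ just to the right of $x_*$. At fixed $X_1,X_2$, increasing $g$ from zero turns the second vector clockwise and the third anticlockwise. Hence $\theta_1\le\theta\le\theta_2$.

From Eq. (40),

$$\frac{d\theta}{d\xi}=1+g\sin2\theta,\qquad\frac{d\theta_1}{d\xi}=1-(g^2+g_\xi)\sin^2\theta_1,\qquad\frac{d\theta_2}{d\xi}=1-(g^2-g_\xi)\cos^2\theta_2. \tag{41}$$

By (39), $\theta_1-\xi$ is strictly increasing and $\theta_2-\xi$ is strictly decreasing. Therefore

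$$\Phi(E)<\theta(a)<\Phi(E)+\frac\pi2. \tag{42}$$

The angle $\theta$ passes through a multiple of $\pi$ exactly at the nodes of $\phi$, and always upwards. Decay on the right requires $\cot\theta(a)=-Y_a/Y(a)$. The level $E_n$ with $n$ nodes is thus determined by

$$\theta(a)+\eta(E)=(n+1)\pi,\qquad\eta(E)=\arctan\frac{Y(a)}{Y_a}=\arcsin\sqrt{1+\frac E{V_d}}. \tag{43}$$

Combining Eqs. (42) and (43) encloses each level.

To count the levels, note that $\Phi+\eta$ increases with $E$ and tends to $\Phi(0)+\pi/2$ as $E\to0$. The existence of $E_n$ therefore requires $n\pi<\Phi(0)$. Conversely, $\theta(a)+\eta$ is continuous in $E$. By (42) it is below $\pi$ near $E=-V_d$ and always exceeds $\Phi+\eta$. It thus attains every value $(n+1)\pi<\Phi(0)+\pi/2$.

**Result 3.** *For the BenDaniel–Duke Hamiltonian under condition (36), every level $E_n$, $n=0,1,\dots$, satisfies*

$$\left|\,\Phi(E_n)+\arcsin\sqrt{1+\frac{E_n}{V_d}}-\left(n+\frac34\right)\pi\right|<\frac\pi4. \tag{44}$$

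*The number $N$ of bound states obeys*

$$\frac{\Phi(0)}\pi-\frac12\le N<\frac{\Phi(0)}\pi+1. \tag{45}$$

Since $\Phi+\eta$ is increasing, Eq. (44) places the levels in disjoint energy intervals. Eq. (45) leaves at most two values for $N$.

Neither end of the interval in Eq. (44) can be improved over this class of wells. For $M_1=0$ and $\alpha\to0$, the square-well condition is $\Phi+2\eta=(n+1)\pi$. By a choice of width, $\eta(E_n)$ can take any value in $(0,\pi/2)$.

The right lead enters the proof only through $\eta$. If its mass is $M_R\ne M_a$, as at an abrupt alloy interface, Result 3 holds with the arcsine replaced by

$$\eta=\arctan\sqrt{\frac{M_R(E+V_d)}{M_a|E|}}.$$

For the purely triangular well, $V_0=0$, condition (36) reduces to $M_0/M_a<12/7$. In AlGaAs with aluminium fraction $c$, the mass is $(0.067+0.083c)$ times the free-electron mass [2]. For a layer graded down to GaAs, the condition holds up to $c=0.57$, which includes the whole direct-gap range.

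## 3. Conclusion

We have treated the triangular barrier and well with a linear mass without neglecting any gradient term. Apart from finitely many energies, a rational reduction to Kummer's equation exists precisely when $(1+\beta)(1+\gamma)$ equals $\frac14$, $1$ or $\frac{25}4$. In these cases Eqs. (17) and (35) give the transmission probability and the quantization condition in closed form.

A convex ramp ending in an abrupt drop always has strictly increasing transmission. Any oscillation for the triangular barrier must therefore come from the mass gradient, and Eq. (33) gives its leading form. For the well, Eqs. (44) and (45) locate and count the levels by elementary functions.

Three cases remain outside these results: reductions with non-rational changes of variable, the full monotonicity question on the line $\beta+\gamma=-\frac12$, and level bounds for other orderings or for gradings that violate (36).
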